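\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\alt}[1]{\langle #1\rangle}

\title{Hereditary unigraphs from alternating 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hereditary unigraph is a graph whose induced subgraphs are all determined by their degree sequences. Barrus described the structure of these graphs and characterized their degree sequences by means of the Erd\H{o}s--Gallai inequalities that hold with equality. We give a short proof of both theorems.

The structure is derived directly from one condition on alternating 4-cycles. The proof needs neither the classification of unigraphs nor the forbidden subgraphs of the class. The only result it quotes is that graphs with the same degree sequence are connected by 2-switches.
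\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{unigraph} is a graph that its degree sequence determines up to isomorphism. Familiar examples are the threshold graphs and, more generally, the matrogenic graphs of F\"oldes and Hammer~\cite{FH78}. Both of these classes are closed under deleting vertices, but an induced subgraph of a unigraph need not be a unigraph. This led Barrus~\cite{Ba12} to introduce the \emph{hereditary unigraphs}, the graphs all of whose induced subgraphs are unigraphs, and to characterize them by sixteen forbidden induced subgraphs.

In~\cite{Ba13} Barrus found two further characterizations. The first lists the components that can occur in Tyshkevich's canonical decomposition of a hereditary unigraph. The second, the main result of that paper, decides membership in the class from the degree sequence $(d_1,\dots,d_n)$. It is stated in terms of the values of $k$ for which the \emph{Erd\H{o}s--Gallai inequality}
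\begin{equation}\label{eq:EG}
\sum_{i=1}^k d_i\le k(k-1)+\sum_{i=k+1}^n\min\{k,d_i\}
\end{equation}
is an equality. We reprove these results as Theorems~\ref{thm:structure} and~\ref{thm:main}.

The proof in~\cite{Ba13} takes the non-split components from Tyshkevich's classification of unigraphs~\cite{Ty00}. For the split components it combines the forbidden subgraph theorem, a theorem of Brandst\"adt and Mosca on prime chair-free split graphs, Gallai's modular decomposition, and an indecomposability criterion of Barrus and West. It then analyzes the ways in which induced chairs, kites and paths can overlap. As noted in~\cite{Ba12}, one can also start from Tyshkevich's full classification. That classification likewise underlies the later work of Barrus, Trenk and Whitman~\cite{BTW} on induced subgraphs of unigraphs.

We use none of these tools. Our starting point is a criterion from~\cite{Ba12} on alternating 4-cycles, for which we give a short proof that inspects no small graphs. The new steps are Lemmas~\ref{lem:split} and~\ref{lem:nonsplit}, which read the components off from this criterion. A split component is found by looking at one largest induced matching. A non-split component other than $C_5$ is found, up to complementation, by looking at one edge whose ends have the same neighbors.

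Section~\ref{sec:cycles} proves the criterion, and Section~\ref{sec:structure} derives the structure theorem. In Section~\ref{sec:EG} we build the decomposition directly from the equalities in~\eqref{eq:EG}, so that its uniqueness is never needed. The degree sequence characterization follows in Section~\ref{sec:degrees}.

Graphs are finite and simple, and the \emph{null} graph has no vertices. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $G[W]$, $\overline G$ and $G+H$ for an induced subgraph, a complement and a disjoint union. One vertex set is \emph{complete} to another if all edges between them are present, and \emph{anticomplete} if none is. Degree sequences are nonincreasing, and exponents in them denote multiplicities.

\section{Alternating 4-cycles}\label{sec:cycles}

An \emph{alternating 4-cycle} $\alt{w,x,y,z}$ consists of four distinct vertices such that $wx$ and $yz$ are edges while $xy$ and $zw$ are not. The \emph{2-switch} on it replaces $wx,yz$ by $xy,zw$, and so preserves every degree. The following classical theorem is the one result that we use without proof.

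\begin{thm}[Fulkerson, Hoffman and McAndrew~\cite{FHM}]\label{thm:FHM}
If $G$ and $H$ have the same degree sequence, then some sequence of 2-switches turns $G$ into a graph isomorphic to $H$.
\end{thm}

Call $\{w,y\}$ and $\{x,z\}$ the \emph{diagonals} of the cycle. A vertex \emph{separates} a diagonal if it is off the cycle and is adjacent to exactly one vertex of that diagonal.

The next lemma restates the description of hereditary unigraphs by four forbidden configurations in~\cite[Theorem~4.2]{Ba12}, and the argument for sufficiency is that of~\cite[Lemma~2.1]{Ba12}. For necessity we use the standard computation of the effect of a 2-switch on the second Zagreb index $\sum_{uv\in E}d(u)d(v)$.

\begin{lem}\label{lem:diag}
A graph is a hereditary unigraph if and only if each of its alternating 4-cycles has a diagonal that no vertex separates.
\end{lem}

\begin{proof}
If a diagonal is not separated, then the 2-switch has the same effect as exchanging the names of the two vertices of that diagonal. Thus a graph satisfying the condition keeps its isomorphism type under any sequence of 2-switches, and it is a unigraph by Theorem~\ref{thm:FHM}. The condition passes to induced subgraphs, so these are unigraphs too.

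Conversely, suppose that both diagonals of $\alt{w,x,y,z}$ are separated. If some vertex separates both, let $H$ be induced by that vertex and the cycle. Otherwise let $H$ be induced by the cycle and one separating vertex for each diagonal. In $H$ each diagonal is separated by exactly one vertex, so the degrees of its two vertices differ by $1$. The 2-switch therefore changes the isomorphism invariant $\sum_{uv\in E(H)}d_H(u)d_H(v)$ by
\[
\bigl(d_H(y)-d_H(w)\bigr)\bigl(d_H(x)-d_H(z)\bigr)=\pm1 .
\]
Hence $H$ is not a unigraph.
\end{proof}

\section{The structure of hereditary unigraphs}\label{sec:structure}

We first recall Tyshkevich's terminology~\cite{Ty00}. A \emph{splitted graph} $(F,A,B)$ is a graph $F$ with a partition of its vertices into an independent set $A$ and a clique $B$, which we call its \emph{sides}. Either side may be empty. A graph that has such a partition is \emph{split}. The \emph{composition} $(F,A,B)\circ H$ is obtained from $F+H$ by making $B$ complete to $V(H)$. A graph is \emph{decomposable} if it is such a composition with $F$ and $H$ both non-null.

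A splitted graph $(F,A,B)$ is \emph{decomposable} if $V(F)$ has a partition into nonempty sets $U,W$ such that
\begin{equation}\label{eq:cut}
\begin{gathered}
B\cap U\text{ is complete to }A\cap W,\\
A\cap U\text{ is anticomplete to }B\cap W.
\end{gathered}
\end{equation}
This says that $F=(F[U],A\cap U,B\cap U)\circ F[W]$. In particular, an indecomposable split graph stays indecomposable when it is given sides. Taking $U$ or $W$ to be a single vertex yields the following.

\begin{obs}\label{obs:nbr}
In an indecomposable splitted graph with more than one vertex, every vertex has a neighbor and a nonneighbor on the other side.
\end{obs}

In $(F,A,B)\circ H$, every edge at a vertex of $A$ leads to $B$, and every non-edge at a vertex of $B$ leads to $A$. Following an alternating 4-cycle around gives a second observation, in which $H$ may be null.

\begin{obs}\label{obs:cycle}
An alternating 4-cycle of $(F,A,B)\circ H$ that meets $V(F)$ has one diagonal in $A$ and the other in $B$.
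\end{obs}

\begin{defn}\label{def:spider}
An \emph{expanded spider} is a non-null splitted graph such that
\begin{enumerate}
\item[\textup{(i)}] every vertex has a neighbor and a nonneighbor on the other side;
\item[\textup{(ii)}] for one of the sides, either all its vertices have exactly one neighbor on the other side, or all have exactly one nonneighbor there.
\end{enumerate}
\end{defn}

Group the vertices of the side in (ii) by their unique neighbor or nonneighbor. This shows that the expanded spiders are exactly the \emph{top-expanded} spiders (when that side is $B$) and the \emph{bottom-expanded} spiders (when it is $A$) of~\cite{Ba13}.

\begin{lem}\label{lem:split}
An indecomposable splitted graph $(F,A,B)$ with more than one vertex is a hereditary unigraph if and only if it is an expanded spider.
\end{lem}

\begin{proof}
We work in the bipartite graph $X$ formed by the edges between $A$ and $B$. By Observation~\ref{obs:cycle}, the alternating 4-cycles of $F$ correspond to the induced matchings $\{ab,a'b'\}$ of $X$. Their diagonals $\{a,a'\}\subseteq A$ and $\{b,b'\}\subseteq B$ can be separated only from the other side. So the criterion of Lemma~\ref{lem:diag} is unaffected if we exchange the sides of $X$ or replace $X$ by its bipartite complement. The same is true of indecomposability (exchange $U$ and $W$ in~\eqref{eq:cut}) and of Definition~\ref{def:spider}.

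If $F$ is an expanded spider, we may thus assume that every vertex of $A$ has exactly one neighbor. Then no diagonal in $A$ is separated, and $F$ is a hereditary unigraph.

Conversely, let $F$ be a hereditary unigraph. Take $a\in A$ of largest degree, a nonneighbor $b'\in B$ of $a$, and a neighbor $a'\in A$ of $b'$; these exist by Observation~\ref{obs:nbr}. Since $d(a)\ge d(a')$, some $b$ is adjacent to $a$ and not to $a'$. Hence $X$ has an induced matching with two edges.

Let $M=\{a_1b_1,\dots,a_mb_m\}$, with $a_i\in A$ and $b_i\in B$, be largest among the induced matchings of $X$ and of its bipartite complement. Then $m\ge2$, and we may assume that $M$ lies in $X$. Call a vertex outside $M$ \emph{full} if it is adjacent to all vertices of $M$ on the other side, \emph{remote} if it is adjacent to none of them, and \emph{mixed} otherwise.

\smallskip
\textsc{Fact 1:} Vertices $a\in A$ and $b\in B$ are nonadjacent if both are remote, and adjacent if both are full.

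\emph{Proof.} An edge between remote vertices would enlarge $M$. Suppose that $a$ and $b$ are full and nonadjacent. If $m=2$, then $\{ab,a_1b_2,a_2b_1\}$ is a larger induced matching in the bipartite complement. If $m\ge3$, then $b_3$ and $a_3$ separate the two diagonals of the induced matching $\{ab_2,a_1b\}$, contrary to Lemma~\ref{lem:diag}.

\smallskip
\textsc{Fact 2:} One of the sides has no mixed vertex.

\emph{Proof.} Let $a\in A$ be mixed. Whenever $a$ is adjacent to $b_i$ and not to $b_j$, Lemma~\ref{lem:diag} applied to $\{a_ib_i,a_jb_j\}$ shows that $a_i$ and $a_j$ have the same neighbors outside $M$. Indices of both kinds occur, so $a_1,\dots,a_m$ all have the same neighbors outside $M$. Thus no vertex of $B$ is mixed.

\smallskip
We may now assume that $B$ has no mixed vertex. Let $Y$ be the set of its full vertices, so that $N(a_i)=Y\cup\{b_i\}$ for each $i$.

\smallskip
\textsc{Fact 3:} If $a\in A$ is mixed, then $N(a)=Y\cup\{b_i\}$ for some $i$.

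\emph{Proof.} Let $a$ be adjacent to $b_i$ and not to $b_j$. In the induced matching $\{ab_i,a_jb_j\}$ the diagonal $\{b_i,b_j\}$ is separated by $a_i$. So $\{a,a_j\}$ is not separated, which gives $N(a)=Y\cup\{b_i\}$.

\smallskip
Let $V_1$ consist of $Y$ and the remote vertices of $A$. Let $V_2$ consist of the vertices of $M$ and the mixed vertices. Let $V_3$ consist of the remote vertices of $B$ and the full vertices of $A$. By the definitions and Facts~1 and~3, condition~\eqref{eq:cut} holds for $(U,W)=(V_i,V_j)$ whenever $i<j$. Since $V_2\neq\emptyset$, indecomposability forces $V_1=V_3=\emptyset$. Hence $Y=\emptyset$, and every vertex of $A$ has exactly one neighbor. With Observation~\ref{obs:nbr}, this shows that $F$ is an expanded spider.
\end{proof}

We turn to non-split graphs. The next lemma is due to Bl\'azsik, Hujter, Pluh\'ar and Tuza~\cite{BHPT}. For completeness we include a proof, which begins with an extremal clique in the manner of F\"oldes and Hammer~\cite{FH77}.

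\begin{lem}\label{lem:C5}
If $G$ is indecomposable, is not split, and has no induced $2K_2$ or $C_4$, then $G\cong C_5$.
\end{lem}

\begin{proof}
Among the largest cliques choose one, $K$, with the largest degree sum. Consider the two ends of an edge of $G-K$. Their sets of nonneighbors in $K$ are nonempty, are nested (no $C_4$), and share at most one vertex (no $2K_2$). So the ends have a common nonneighbor in $K$, and one end has no other nonneighbor in $K$.

As $G$ is not split, $G-K$ has an edge $xy$. Let $p\in K$ be the common nonneighbor, with $x$ complete to $K-p$. The choice of $K$ gives $d(p)\ge d(x)$. Since $y$ is adjacent to $x$ and not to $p$, some $z$ is adjacent to $p$ and not to $x$, and $z\notin K$. The edges $xy,pz$ force the edge $yz$. A common nonneighbor $q\in K$ of $y$ and $z$ now gives an induced 5-cycle $xyzpq$.

Suppose that a vertex $w$ off this cycle has a neighbor and a nonneighbor on it. Label the cycle $c_1\cdots c_5$ so that $w$ is adjacent to $c_1$ and not to $c_2$. Then, in turn, $wc_3$ is a non-edge (no $C_4$), $wc_4$ is an edge (no $2K_2$), and $wc_5$ is an edge (no $C_4$). But now $wc_5$ and $c_2c_3$ induce $2K_2$. So every vertex off the cycle is complete or anticomplete to it. Those of the first kind form a clique (no $C_4$), and the others form an independent set (no $2K_2$). Both sets are empty because $G$ is indecomposable.
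\end{proof}

\begin{lem}\label{lem:nonsplit}
An indecomposable non-split graph $G$ is a hereditary unigraph if and only if $G$ or $\overline G$ is $C_5$ or $K_{1,r}+sK_2$ with $r,s\ge1$.
\end{lem}

\begin{proof}
Being indecomposable, being split and being a hereditary unigraph are all invariant under complementation. In $C_5$ the vertices of an alternating 4-cycle induce a path, whose ends form an unseparated diagonal. In $K_{1,r}+sK_2$ one of the two edges of an alternating 4-cycle has both ends of degree~$1$, and the other has at least one such end. So some diagonal consists of two vertices of degree~$1$ and is not separated. Lemma~\ref{lem:diag} gives sufficiency.

Now let $G$ be a hereditary unigraph. By Lemma~\ref{lem:C5} and complementation, we may assume that $G$ has an induced $2K_2$. If $uv$ and $xy$ induce $2K_2$, then each of $\alt{u,v,x,y}$ and $\alt{u,v,y,x}$ has an unseparated diagonal, and these two diagonals share exactly one vertex. Hence:
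\begin{quote}
$(*)$ In every induced $2K_2$, three of the four vertices have the same neighbors outside the four.
\end{quote}
Two of these three vertices are adjacent. So we may fix an edge $uv$ of an induced $2K_2$ such that $N(u)\setminus\{v\}=N(v)\setminus\{u\}$. Call this set $B$.

The graph $G-B$ has at least one edge other than $uv$, and every such edge $xy$ induces $2K_2$ with $uv$. By $(*)$ one of its ends, say $y$, has $N(y)=B\cup\{x\}$. If some $b\in B$ were not adjacent to $x$, then $v$ would separate both diagonals of $\alt{x,y,u,b}$. If two vertices $b,b'\in B$ were nonadjacent, then $v$ and $y$ would separate the two diagonals of $\alt{b,u,x,b'}$.

Thus $B$ is a clique that is complete to all non-isolated vertices of $G-B$. If $A$ is the set of isolated vertices of $G-B$, then $G=(G[A\cup B],A,B)\circ(G-A-B)$. Indecomposability gives $A=B=\emptyset$. Now $G$ has no isolated vertex and every edge has an end of degree~$1$, so $G$ is a disjoint union of at least two stars. If two of the stars had more than one edge, then an edge from each would violate $(*)$. Hence $G\cong K_{1,r}+sK_2$.
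\end{proof}

By a \emph{canonical decomposition} of $G$ we mean an expression
\begin{equation}\label{eq:decomp}
G=(G_\ell,A_\ell,B_\ell)\circ\dots\circ(G_1,A_1,B_1)\circ G_0,
\end{equation}
grouped from the right, in which the splitted graphs are non-null and indecomposable, and $G_0$ is either null or indecomposable and non-split. The factors are called \emph{components}. In~\cite{Ba13,Ty00} the last component of a split graph is written without sides. Giving it sides and appending a null $G_0$ produces the form~\eqref{eq:decomp}, so the next theorem is \cite[Theorem~4.5]{Ba13}.

\begin{thm}\label{thm:structure}
Let \eqref{eq:decomp} be any canonical decomposition of $G$. Then $G$ is a hereditary unigraph if and only if
\begin{enumerate}
\item[\textup{(a)}] every splitted component with more than one vertex is an expanded spider, and
\item[\textup{(b)}] $G_0$ is null, or one of $G_0$ and $\overline{G_0}$ is $C_5$ or $K_{1,r}+sK_2$ with $r,s\ge1$.
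\end{enumerate}
\end{thm}

\begin{proof}
Consider the leftmost component that meets a given alternating 4-cycle. By Observation~\ref{obs:cycle}, the cycle lies in $G_0$ or has its diagonals in $A_i$ and $B_i$ for some $i$. In either case no vertex of another component separates a diagonal. By Lemma~\ref{lem:diag}, $G$ is therefore a hereditary unigraph exactly when all its components are. Now apply Lemmas~\ref{lem:split} and~\ref{lem:nonsplit}.
\end{proof}

\section{Decomposing along the Erd\H{o}s--Gallai equalities}\label{sec:EG}

In this section we locate the components in the degree sequence. The two results correspond to Lemma~5.4 and Theorem~5.6 of~\cite{Ba13}.

Let $G$ have degree sequence $d=(d_1,\dots,d_n)$. Label its vertices so that $d(v_i)=d_i$, and put $Q_k=\{v_1,\dots,v_k\}$. Let $EG(d)$ be the increasing list of those $k\in\{0,\dots,n\}$ for which \eqref{eq:EG} is an equality. Its first term is $0$, and we denote its last term by $t$. Put
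\[
d^*_j=|\{i:d_i\ge j\}|,\qquad \delta_j=|\{i:i>j\text{ and }d_i=j\}|.
\]
Call a clique $Q$ \emph{tight} if every $v\notin Q$ satisfies $N(v)\subseteq Q$ or $N(v)\supseteq Q$. For example, in any composition of several factors, the union of the clique sides of an initial run of splitted factors is tight.

\begin{lem}\label{lem:tight}
If $k\in EG(d)$, then $Q_k$ is a tight clique. If $Q$ is any tight clique, then $|Q|\in EG(d)$.
\end{lem}

\begin{proof}
For every set $Q$ of $k$ vertices,
\[
\sum_{v\in Q}d(v)=2|E(G[Q])|+\sum_{v\notin Q}|N(v)\cap Q|\le k(k-1)+\sum_{v\notin Q}\min\{k,d(v)\},
\]
with equality exactly when $Q$ is a tight clique. For $Q=Q_k$ this is~\eqref{eq:EG}. Replacing $Q$ by $Q_k$ cannot decrease the left side or increase the right side, so equality for $Q$ implies equality for $Q_k$.
\end{proof}

For consecutive terms $k,k'$ of $EG(d)$, let
\[
B(k)=Q_{k'}\setminus Q_k,\qquad A(k)=\{v\notin Q_t:k<d(v)<k'\},
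\]
and let $G(k)=G[A(k)\cup B(k)]$. Finally, let $C=\{v\notin Q_t:d(v)>t\}$.

\begin{thm}\label{thm:blocks}
The graph $G$ has a canonical decomposition in which $G_0=G[C]$ and the splitted components with more than one vertex are the triples $(G(k),A(k),B(k))$ with $k'\ge k+2$. Every vertex of $C$ has exactly $t$ neighbors outside $C$. Moreover, if $k'\ge k+2$, then
\begin{enumerate}
\item[\textup{(a)}] every vertex of $Q_t$ has degree at least $k'$;
\item[\textup{(b)}] every vertex of $A(k)$ has exactly $k$ neighbors outside $B(k)$;
\item[\textup{(c)}] every vertex of $B(k)$ has exactly $d^*_{k'}-1$ neighbors outside $A(k)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:tight}, $Q_t$ is a clique, and for $v\notin Q_t$ and $j\in EG(d)$ we have
\begin{equation}\label{eq:rule}
N(v)\subseteq Q_j\ \text{ if }d(v)\le j,\qquad N(v)\supseteq Q_j\ \text{ if }d(v)\ge j.
\end{equation}
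Go through the terms $k$ of $EG(d)$ in increasing order. For each, first list the vertices of degree $k$ outside $Q_t$, each as a one-vertex splitted graph with empty clique side. Then list $(G(k),A(k),B(k))$ if $k<t$, and $G[C]$ if $k=t$. Every vertex is listed once. By~\eqref{eq:rule} and the fact that $Q_t$ is a clique, each $A(k)$ is independent, every independent side is anticomplete to all later factors, and every clique side is complete to them. So $G$ is the composition of the factors listed. This gives (b) and the assertion about $C$. If $k'=k+1$, then $A(k)$ is empty and $G(k)$ is a single vertex.

Suppose that $(U,W)$ decomposes $(G(k),A(k),B(k))$. Cutting this factor in two shows that $Q_k\cup(B(k)\cap U)$ is tight. As $k$ and $k'$ are consecutive, Lemma~\ref{lem:tight} implies that $B(k)$ lies wholly in $W$ or wholly in $U$. In the first case $U\subseteq A(k)$ consists of vertices of degree $k$. In the second, $W\subseteq A(k)$ consists of vertices of degree $k'$. Both contradict the definition of $A(k)$.

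Similarly, suppose that $G[C]=(F,A,B)\circ H$ with $F$ non-null and $H$ possibly null. Then $Q_t\cup B$ is tight, so $B=\emptyset$. The vertices of $A$ then have degree $t$, contradicting the definition of $C$. Thus $G[C]$ is null, or indecomposable and non-split, and the decomposition is canonical.

Let $k'\ge k+2$. If $k'<t$, then (a) holds because $Q_t$ is a clique. If $k'=t$, then $v_t$ also has a neighbor in $A(k)$ by Observation~\ref{obs:nbr}, so $d_t\ge t$ and (a) holds again. By (a) and~\eqref{eq:rule}, the neighbors outside $A(k)$ of a vertex of $B(k)$ are exactly the other vertices of degree at least $k'$. This proves (c).
\end{proof}

\section{The degree sequence characterization}\label{sec:degrees}

It remains to write the conditions of Theorem~\ref{thm:structure} in terms of degrees. The result is \cite[Theorem~6.3]{Ba13}.

\begin{thm}\label{thm:main}
A graph $G$ with degree sequence $d=(d_1,\dots,d_n)$ is a hereditary unigraph if and only if both of the following hold.
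\begin{enumerate}
\item[\textup{(a)}] Whenever $k,k'$ are consecutive terms of $EG(d)$ with $k'\ge k+2$, at least one of these statements is true:
\begin{enumerate}
\item[\textup{(i)}] $d_{k+1}=\dots=d_{k'}\in\{d^*_{k'},\ d^*_k-\delta_k-2\}$;
\item[\textup{(ii)}] the terms of $d$ strictly between $k$ and $k'$ all equal $k+1$ or all equal $k'-1$.
\end{enumerate}
\item[\textup{(b)}] With $t$ the last term of $EG(d)$, the list of terms $d_i$ having $i>t$ and $d_i>t$ is empty or is one of
\begin{gather*}
((t+2)^5),\qquad ((t+1)^{2r}),\qquad (t+r,(t+1)^{2s+r}),\\
((t+2r-2)^{2r}),\qquad ((t+2s+r-1)^{2s+r},t+2s),
\end{gather*}
where $r\ge2$ and $s\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the decomposition of Theorem~\ref{thm:blocks}. We show that (a) and (b) are equivalent to the conditions with the same labels in Theorem~\ref{thm:structure}.

Let $k,k'$ be consecutive with $k'\ge k+2$. By Theorem~\ref{thm:blocks}(a), all vertices of degree less than $k'$ lie outside $Q_t$. So $A(k)$ is the set of all vertices with degree strictly between $k$ and $k'$, and $\delta_k$ counts all vertices of degree $k$. Hence
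\[
|A(k)|=d^*_k-\delta_k-d^*_{k'},\qquad |B(k)|=k'-k.
\]
A vertex of $B(k)$ with $c$ neighbors in $A(k)$ has degree $d^*_{k'}-1+c$. The values $c=1$ and $c=|A(k)|-1$ give the two degrees in (i). A vertex of $A(k)$ with $c$ neighbors in $B(k)$ has degree $k+c$. The values $c=1$ and $c=|B(k)|-1$ give the two degrees in (ii). In view of Observation~\ref{obs:nbr}, $G(k)$ is an expanded spider exactly when (i) or (ii) holds.

Subtracting $t$ from each term of the list in (b) gives the degree sequence of $G_0=G[C]$. Subtracting $t$ from the five displayed lists gives the degree sequences of
\[
C_5,\qquad rK_2,\qquad K_{1,r}+sK_2,\qquad \overline{rK_2},\qquad \overline{K_{1,r}+sK_2}.
\]
These sequences have no other realizations. For $(2^5)$ this is clear. A graph in which all vertices but one have degree $1$, and that one has positive degree, is a star together with disjoint edges. The last two cases follow by complementation. Since $rK_2=K_{1,1}+(r-1)K_2$, these are exactly the non-null graphs allowed in Theorem~\ref{thm:structure}(b).
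\end{proof}

The componentwise form of the characterization, \cite[Theorem~6.2]{Ba13}, follows by taking degrees inside each component instead. If a splitted component has $p>1$ vertices, $m$ of them in its clique, then by Observation~\ref{obs:nbr} its clique vertices have degree at least $m$ and its other vertices have degree less than $m$. It is an expanded spider exactly when its first $m$ degrees have a common value in $\{m,p-2\}$ or its remaining degrees have a common value in $\{1,m-1\}$.

\begin{thebibliography}{9}

\bibitem{Ba12} M. D. Barrus, On 2-switches and isomorphism classes, \emph{Discrete Math.} 312 (2012), 2217--2222. Results are numbered as in arXiv:1110.4977.

\bibitem{Ba13} M. D. Barrus, Hereditary unigraphs and Erd\H{o}s--Gallai equalities, \emph{Discrete Math.} 313 (2013), 2469--2481. Results are numbered as in arXiv:1302.2703.

\bibitem{BTW} M. D. Barrus, A. N. Trenk and R. Whitman, The hereditary closure of the unigraphs, arXiv:2308.12190 (2023).

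\bibitem{BHPT} Z. Bl\'azsik, M. Hujter, A. Pluh\'ar and Zs. Tuza, Graphs with no induced $C_4$ and $2K_2$, \emph{Discrete Math.} 115 (1993), 51--55.

\bibitem{FH77} S. F\"oldes and P. L. Hammer, Split graphs, \emph{Congr. Numer.} 19 (1977), 311--315.

\bibitem{FH78} S. F\"oldes and P. L. Hammer, On a class of matroid-producing graphs, in \emph{Combinatorics (Keszthely, 1976)}, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 331--352.

\bibitem{FHM} D. R. Fulkerson, A. J. Hoffman and M. H. McAndrew, Some properties of graphs with multiple edges, \emph{Canad. J. Math.} 17 (1965), 166--177.

\bibitem{Ty00} R. Tyshkevich, Decomposition of graphical sequences and unigraphs, \emph{Discrete Math.} 220 (2000), 201--238.

\end{thebibliography}

\end{document}
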